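\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\PG}{\mathrm{P}\mathcal{G}}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Disc}{Disc}
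\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\UT}{U_2}
\DeclareMathOperator{\SUT}{SU_2}
\DeclareMathOperator{\PUT}{PU_2}
\DeclareMathOperator{\PSUT}{PSU_2}
\DeclareMathOperator{\SOT}{SO_3}
\DeclareMathOperator{\PGLT}{PGL_2}

\title[Exact coranks of cyclotomic unitary groups]{Exact coranks and free product decompositions of cyclotomic unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ingalls, Jordan, Keeton, Logan, and Zaytman showed that for $n=2^s$ and $n=3\cdot 2^s$ the groups $\PSUT$ and $\PUT$ over $\Z[\zeta_n,1/2]$ have corank $2^{\Theta(n\log n)}$. We compute both coranks exactly, for every $n\geq 8$ divisible by $4$. When $\Q(\zeta_n)^+$ has one prime above $2$, the answer is a zeta value corrected by an explicit combination of relative class numbers. The correction, if nonzero, is about the cube root of the main term, and the corank vanishes only for $n\leq 24$ in the case of $\PSUT$ and $n\leq 28$ in the case of $\PUT$. When there are $r\geq 2$ primes above $2$, the corank is $0$ and the same computation gives the $r$th Betti number. In the two original families we also determine the groups up to isomorphism: $\PUT$ is the free product of the projective Clifford-cyclotomic group with explicit numbers of cyclic groups of orders $n$, $3$, $2$, and $\infty$.
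\end{abstract}

\maketitle

\section{Introduction}

We first fix notation. Throughout, $n=2^sd\geq 8$ with $s\geq 2$ and $d$ odd, and $\zeta_n=e^{2\pi i/n}$. For a number field $L$ we write $\Z_L$ for its integers, $R_L$ for $\Z_L[1/2]$, $\mu(L)$ for its roots of unity, and $h(L)$ for its class number. The group $C_k$ is cyclic of order $k$, the group $D_k$ is dihedral of order $2k$, and $G^{*k}$ is the free product of $k$ copies of $G$.

\begin{notation}
Put
\begin{align*}
K=K_n&:=\Q(\zeta_n),\qquad F=F_n:=K_n^+,\qquad R:=R_F,\\
m&:=[F:\Q]=\varphi(n)/2,\qquad h_n^-:=h(K_n)/h(F_n),\\
r&:=[(\Z/d\Z)^\times:\langle 2,-1\rangle],\ \text{the number of primes of $F$ above $2$},\\
q&:=\text{the common norm of these primes},\\
M_n&:=2^{1-m}(q-1)^r\,|\zeta_F(-1)|,\\
\Gamma_{1,n}&:=\PSUT(\Z[\zeta_n,1/2]),\qquad \Gamma_{0,n}:=\PUT(\Z[\zeta_n,1/2]).
\end{align*}
\end{notation}

The \textsf{projective Clifford-cyclotomic group} $\PG_n\leq\Gamma_{0,n}$ is generated by the classes of the gates
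\[
H=\frac{1+i}{2}\begin{bmatrix}1&1\\1&-1\end{bmatrix}
\quad\text{and}\quad
T_n=\begin{bmatrix}1&0\\0&\zeta_n\end{bmatrix}.
\]
By Radin and Sadun \cite{RS} it is isomorphic to $S_4*_{D_4}D_n$. For a finitely generated group $G$, the \textsf{corank} of $G$ is the largest rank of a free quotient of $G$, and $\gen G$ is the least number of generators.

Sarnak \cite{Sa} conjectured that $H$ and $T_n$ generate all unitary matrices over $\Z[\zeta_n,1/2]$ with determinant a root of unity only when $n=8,12,16,24$. Serre \cite{S3} had treated $n=2^s$ by comparing Euler-Poincar\'e characteristics, and Ingalls, Jordan, Keeton, Logan, and Zaytman \cite{I1} proved the conjecture by that method. In \cite{I2} they went on to ask when $\Gamma_{1,n}$ and $\Gamma_{0,n}$ are generated by torsion elements. A group of positive corank is not, and their main result is the following.

\begin{theorem}[{\cite[Main Theorem 1.4]{I2}}]\label{old}
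Let $n=2^s$ or $n=3\cdot2^s$. Then $\Gamma_{1,n}$ and $\Gamma_{0,n}$ have corank $2^{\Theta(n\log n)}$, and each corank vanishes exactly when $n=8,12,16,24$.
\end{theorem}

Their proof writes the two coranks as $1+M_n-E_{1,n}$ and $1+M_n/2-E_{0,n}$, where the last terms measure the effect of torsion, and bounds those terms above by $M_n^{1/3+o(1)}$. In \cite{I3} the same authors found presentations by machine for $n\leq48$, $n\neq44$, and for $\Gamma_{0,60}$.

We evaluate the torsion terms exactly, and do so for all $n$. The answer uses the following quantities.

\begin{definition}\label{quantities}
For a totally imaginary quadratic extension $L/F$ with quadratic character $\eta_L$, put $h^-(L)=h(L)/h(F)$, $Q(L)=[\Z_L^\times:\mu(L)\Z_F^\times]$, and
\[
c(L):=\frac{h^-(L)}{Q(L)\,\#\mu(L)}\prod_{\fp\mid2}\bigl(1-\eta_L(\fp)\bigr).
\]
For a prime power $p^a>1$ dividing $d$, put $e(p^a)=p^{v_p(d)-a}$. With $\fl$ running over primes of $F$, set
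\[
A_n:=\sum_{1<p^a\mid d}\varphi(p^a)\Biggl(\,\prod_{\fl\mid p}\biggl(1+\bigl(\Nm\fl-\eta_K(\fl)\bigr)\frac{\Nm\fl^{\,e(p^a)}-1}{\Nm\fl-1}\biggr)-1\Biggr).
\]
Let $W_n\leq F^\times/F^{\times2}$ consist of the classes of $\beta\bar\beta$ with $\beta\in K^\times$ and $\beta/\bar\beta\in R_K^\times$. Let $\epsilon_n$ be $0$ if $3\mid n$ and $1$ otherwise. Finally put $M_{1,n}=M_n$, $M_{0,n}=M_n/\#W_n$, and
\begin{align*}
E_{1,n}&:=\Bigl(\frac n2-1+A_n\Bigr)c(K)+2\epsilon_n\,c\bigl(F(\sqrt{-3})\bigr),\\
E_{0,n}&:=\frac1{\#W_n}\Bigl(E_{1,n}+\frac n2\,c(K)+\sum_{1\neq w\in W_n}c\bigl(F(\sqrt{-w})\bigr)\Bigr).
\end{align*}
\end{definition}

The group $W_n$ contains the class of $u:=2+\zeta_n+\zeta_n^{-1}$. It has order $2$ if $-1\in\langle2\rangle\leq(\Z/d\Z)^\times$, and order $2^{r+1}$ otherwise.

\begin{mtheorem}\label{main}
Suppose $4\mid n$ and $n\geq8$, and let $\kappa\in\{0,1\}$.
\begin{enumerate}[\upshape (a)]
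\item If $r=1$, then
\[
\corank\Gamma_{\kappa,n}=1+M_{\kappa,n}-E_{\kappa,n}.
\]
If $r\geq2$, the corank is $0$ and $\dim H^r(\Gamma_{\kappa,n},\Q)=M_{\kappa,n}+(-1)^r(E_{\kappa,n}-1)$.

\item Let $n\to\infty$ with $r=1$. Then $\log M_n\sim\frac34\varphi(n)\log n$ and $E_{\kappa,n}=M_n^{1/3+o(1)}$, except that $E_{1,n}=0$ when $d$ has two distinct prime factors. Moreover
\[
0\leq\gen\Gamma_{\kappa,n}-\corank\Gamma_{\kappa,n}\leq M_n^{1/3+o(1)}.
\]

\item Let $r=1$. Then $\corank\Gamma_{1,n}=0$ if and only if $n\leq24$, and $\corank\Gamma_{0,n}=0$ if and only if $n\leq28$. These are precisely the cases with $r=1$ in which the group is generated by torsion elements.

\item Let $n=2^s$ or $n=3\cdot2^s$ with $n\geq16$. Put $g_\kappa=1+M_{\kappa,n}-E_{\kappa,n}$ and
\[
t_n=h_n^-,\qquad t_2=\frac{h_{2n}^-}{h_n^-},\qquad
t_3=\begin{cases}h_{3n}^-/h_n^-&\text{if }n=2^s,\\ h_n^-(3^{n/12}-1)/2^s&\text{if }n=3\cdot2^s.\end{cases}
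\]
Then $\PG_n$ is a free factor of $\Gamma_{0,n}$, and
\begin{align*}
\Gamma_{0,n}&\cong\PG_n*C_n^{*(t_n-1)/2}*C_3^{*(t_3-1)/2}*C_2^{*(t_2-1)/2}*\Z^{*g_0},\\
\Gamma_{1,n}&\cong(\PG_n\cap\Gamma_{1,n})*C_{n/2}^{*(t_n-1)/2}*C_3^{*(t_3-1)}*\Z^{*g_1}.
\end{align*}
\end{enumerate}
\end{mtheorem}

In the families of Theorem~\ref{old}, part (a) together with Proposition~\ref{values} gives for $s\geq3$
\[
\corank\Gamma_{1,n}=1+M_n-
\begin{cases}
\dfrac{n-2}{2n}\,h_n^-+\dfrac{2h_{3n}^-}{3h_n^-}&\text{if }n=2^s,\\[10pt]
\dfrac{n-6+4\cdot3^{n/12}}{2n}\,h_n^-&\text{if }n=3\cdot2^s.
\end{cases}
\]
Part (d) describes exactly how the Clifford-cyclotomic gates fail to generate. By Grushko's theorem, the least number of gates that must be added to $H$ and $T_n$ to generate $\Gamma_{0,n}$ is $g_0+(t_n+t_3+t_2-3)/2$. For instance, the masses and class numbers tabulated in \cite{I2} give
\[
\PUT(\Z[\zeta_{64},1/2])\cong(S_4*_{D_4}D_{64})*C_{64}^{*8}*C_3^{*1804}*C_2^{*10560}*\Z^{*18044537952}.
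\]
We do not determine the isomorphism type outside the two families, and we do not treat generation by torsion when $r\geq2$.

Part (a) is proved in Sections~\ref{sec:trees}--\ref{sec:emb}. We keep the framework of masses and optimal embeddings from \cite{I2}, but count torsion elements rather than vertices, by means of a formula of Brown \cite{B1}. The count is an application of Eichler's theory; related class number formulas for norm one groups were obtained by Xue and Yu \cite{XY}. Because we work with $2$ inverted, no orders of even conductor appear and no hypothesis on the class group of $F$ is needed. The vanishing of the corank for $r\geq2$ follows from a known vanishing theorem, so in that case our contribution is the top Betti number.

Section~\ref{sec:growth} proves (b). Section~\ref{sec:vanish} proves (c) by a graph version of the spectral argument of Zograf \cite{Z}, which is applied to Shimura curves in \cite[Sect.~7]{I2}; see \cite{CKK} for a related inequality for graphs. The single case $\Gamma_{0,28}$ is quoted from \cite{I3}. Section~\ref{sec:free} proves (d). There the oddness of certain class numbers forces every noncyclic finite subgroup into a conjugate of $\PG_n$.

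\section{Groups acting on products of trees}\label{sec:trees}

If a group $\Gamma$ acts on a set $S$, the \textsf{mass} of the orbit of $x$ is $1/\#\Gamma_x$, read as $0$ when the stabilizer $\Gamma_x$ is infinite. We write $\mass(\Gamma\backslash S)$ for the sum over all orbits. Passing to a subgroup of index $k$ multiplies the mass by $k$ \cite[Thm.~2.7]{I2}. By the orbit-stabilizer theorem, so does replacing $S$ by a $\Gamma$-set which maps $k$-to-$1$ onto $S$.

Let $X$ be a finite product of locally finite trees. Let $\Gamma$ be a virtually torsion-free group acting on each factor, such that the action on $X$ has finite stabilizers and finite quotient. After barycentric subdivision of the trees, an element preserving a cell fixes it pointwise. The Euler-Poincar\'e characteristic of $\Gamma$ is then
\begin{equation}\label{EP}
\chi(\Gamma)=\sum_k(-1)^k\mass(\Gamma\backslash X_k),
\end{equation}
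where $X_k$ is the set of $k$-cells \cite[Sect.~IX.7]{B2}. Following \cite{I2}, the \textsf{torsion invariant} is $E(\Gamma):=\chi(\Gamma\backslash X)-\chi(\Gamma)$. The next result is a special case of Brown's formula \cite{B1}.

\begin{proposition}\label{brown}
Let $\mathcal T$ be the set of nontrivial torsion elements of $\Gamma$, with $\Gamma$ acting by conjugation. If every $\gamma\in\mathcal T$ has virtually abelian centralizer $Z(\gamma)$, then $E(\Gamma)=\mass(\Gamma\backslash\mathcal T)$.
\end{proposition}

\begin{proof}
The pairs $(\sigma,\gamma)\in X_k\times\Gamma$ with $\gamma\sigma=\sigma$ form finitely many orbits, and those lying over one orbit of cells have total mass $1$. Sorting the pairs by the conjugacy class of $\gamma$ gives
\[
\#(\Gamma\backslash X_k)=\sum_{[\gamma]}\mass\bigl(Z(\gamma)\backslash X_k^\gamma\bigr),
\]
summed over the classes of finite order. Each $X^\gamma$ is a product of nonempty trees, on which $Z(\gamma)$ acts with finite quotient. So \eqref{EP} gives $\chi(\Gamma\backslash X)=\sum_{[\gamma]}\chi(Z(\gamma))$. For $\gamma\neq1$ the group $Z(\gamma)$ is finitely generated and virtually abelian. Its Euler-Poincar\'e characteristic is therefore $1/\#Z(\gamma)$ if it is finite, and $0$ otherwise.
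\end{proof}

If $X$ is a single tree, the quotient of $\Gamma$ by the subgroup generated by torsion is the free group $\pi_1(\Gamma\backslash X)$; see \cite[Sect.~I.5.4]{S2} and \cite[Sect.~2]{I2}. In that case
\begin{equation}\label{corank}
\corank\Gamma=b_1(\Gamma\backslash X)=1-\chi(\Gamma)-E(\Gamma),
\end{equation}
and $\Gamma$ is generated by torsion if and only if its corank is $0$.

\section{Unitary groups over $\Z[\zeta_n,1/2]$}\label{sec:groups}

\subsection{The Hamilton quaternions}

We realize the Hamilton quaternions $\bH$ over $F$ as the matrices $a+bj=\left[\begin{smallmatrix}a&b\\-\bar b&\bar a\end{smallmatrix}\right]$ with $a,b\in K=F(i)$. The primes of $F$ above $2$ have even ramification index, so $\bH$ is ramified only at the infinite places. Put
\[
\OO=R\langle1,i,j,k\rangle=R_K+R_Kj.
\]
Its norm one group is $\OO^1=\SUT(R_K)$. At each prime $v$ of $R$ the completion $\OO_v$ is a matrix ring over $R_v$, with normalizer $F_v^\times\OO_v^\times$.

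Write $[x]$ for the class of $x$ in $\bH^\times/F^\times=\SOT(F)$, a group which we also view inside $\PGLT(K)$. If $[x]\neq1$, we call the field $F(x)$ the \textsf{axis} of $[x]$, since its trace zero line is the axis of rotation. The normalizer of $\OO$ in $\bH^\times/F^\times$ is $\SOT(R)$. The reduced norm induces
\[
\nu:\SOT(R)\longrightarrow F^\times/F^{\times2}.
\]
Its image consists of totally positive classes with even valuation at every odd prime, and so is finite. For a subgroup $W$ of the image, put $\Gamma_W=\nu^{-1}(W)$.

Let $L/F$ be a quadratic extension with norm one group $L^1$. By Hilbert's Theorem 90, $x\mapsto x/\bar x$ is an isomorphism $L^\times/F^\times\to L^1$. For $\lambda\in L^1$ choose $x_\lambda$ with $x_\lambda/\bar x_\lambda=\lambda$, and put
\[
\theta(\lambda)=x_\lambda\bar x_\lambda\in F^\times/F^{\times2}.
\]
Since $\lambda=x_\lambda^2/(x_\lambda\bar x_\lambda)$, the kernel of the homomorphism $\theta$ is $(L^1)^2$. In particular, for $L=K$ the class $\theta(\zeta_n)=u$ is nontrivial.

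\begin{lemma}\label{identify}
We have $\Gamma_{1,n}=\ker\nu$ and $\Gamma_{0,n}=\Gamma_{W_n}$. The order of $W_n$ is $2$ if $-1\in\langle2\rangle$, and $2^{r+1}$ otherwise.
\end{lemma}

\begin{proof}
An element of $F_v^\times\OO_v^\times$ with unit norm lies in $\OO_v^\times$, so $\ker\nu=\OO^1/\pm1$. The group $\UT(R_K)$ is generated by $\OO^1$ and the matrices $\diag(\alpha,1)$ with $\alpha\in R_K^1:=R_K\cap K^1$. Such a matrix normalizes $\OO$, and its class is $[x_\alpha]$. Hence $\Gamma_{0,n}=\Gamma_W$ with $W=\theta(R_K^1)=W_n\cong R_K^1/(R_K^1)^2$. If $-1\in\langle2\rangle$, no prime above $2$ splits in $K/F$ and $R_K^1=\mu(K)$. Otherwise they all split, and $R_K^1\cong\mu(K)\times\Z^r$.
\end{proof}

\subsection{The action on Bruhat-Tits trees}

Let $X=\prod_{\fp\mid2}\Delta_\fp$, where $\Delta_\fp$ is the $(q+1)$-regular tree of $\PGLT(F_\fp)$. Each $\Gamma_W$ is virtually torsion-free and acts on $X$ with finite stabilizers and finite quotient. We collect the known facts about this action that we need.

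\begin{theorem}\label{known}
\begin{enumerate}[\upshape (a)]
\item We have $\chi(\Gamma_W)=(-1)^rM_n/\#W$. The vertices of $X$ have total mass $2^rM_n/((q-1)^r\#W)$.
\item We have $H^k(\Gamma_W,\Q)=H^k(\Gamma_W\backslash X,\Q)=0$ for $k\neq0,r$.
\item If $r=1$, every eigenvalue other than $\pm(q+1)$ of the adjacency operator on $\Gamma_W$-invariant functions on the vertices has absolute value at most $2\sqrt q$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Each tree is bipartite, so the vertices of $X$ fall into $2^r$ parity classes. By strong approximation and Eichler's mass formula, each class has mass $2^{1-m}|\zeta_F(-1)|$ under $\Gamma_{1,n}$; compare \cite[Sect.~3.7]{S1} and \cite{I1}. The cubes in a given set of $k$ directions have $2^{r-k}(q+1)^k$ times this mass. Now take the alternating sum and divide by the index $\#W$.

(b), (c) Choose a nonzero ideal $\mathfrak n$ of $R$ such that each nontrivial class in the finite group $R^\times/R^{\times2}$ is a nonsquare modulo some prime factor of $\mathfrak n$. The elements of $\OO^\times$ congruent to $1$ modulo $\mathfrak n$ then have square norm. So they map onto a subgroup $\Gamma'$ of finite index in $\Gamma_{1,n}$, which acts freely if $\mathfrak n$ is sufficiently divisible. For $\Gamma'$, statement (b) is \cite[Thm.~3.1(3)]{JL}, a form of the Garland-Casselman vanishing theorem. Statement (c) for $\Gamma'$ is reduced in \cite[Thm.~3.1(4)]{JL} to the Ramanujan conjecture for holomorphic Hilbert cusp forms of parallel weight $2$, which holds at all finite places by Blasius \cite{Bl}. Both statements pass from $\Gamma'$ to $\Gamma_W$.
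\end{proof}

\section{Optimal embeddings and the torsion invariant}\label{sec:emb}

\subsection{Optimal embeddings}

Let $L/F$ be a totally imaginary quadratic extension. Every $R$-order of $L$ has the form $B=R+\ff R_L$ for a unique nonzero ideal $\ff$ of $R$, its \textsf{conductor}. Put
\[
\psi_L(\ff)=\Nm\ff\prod_{\fl\mid\ff}\Bigl(1-\frac{\eta_L(\fl)}{\Nm\fl}\Bigr).
\]
The class number formula for orders reads
\begin{equation}\label{orders}
h(B):=\#\Pic B=\frac{h(R_L)\,\psi_L(\ff)}{[R_L^\times:B^\times]}.
\end{equation}
Let $\Emb(B)$ be the set of $F$-embeddings $\iota:L\to\bH$ with $\iota^{-1}(\OO)=B$, and write $\bar\iota(x)=\iota(\bar x)$. Let $\Cl^+(R)$ be the narrow class group of $R$, of order $h^+(R)$.

\begin{lemma}\label{fiber}
\begin{enumerate}[\upshape (a)]
\item The $\OO^\times$-conjugacy classes in $\Emb(B)$ are in bijection with a fiber of the norm map $\Nm:\Pic B\to\Cl^+(R)$.
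\item The image of this map has index at most $2$. The map is onto if some prime above $2$ does not split in $L$.
\item Suppose some $\iota_0\in\Emb(B)$ is $\OO^\times$-conjugate to $\bar\iota_0$. Then the fiber may be taken to be the kernel, in such a way that $\iota\mapsto\bar\iota$ becomes inversion.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\bH$ is split at all finite places, we may regard $L$ as a subfield of $\bH$. The embeddings are then $\iota_g:x\mapsto g^{-1}xg$ for $g\in L^\times\backslash\bH^\times$. Let hats denote restricted products over the primes of $R$. A local quadratic order has exactly one conjugacy class of optimal embeddings in a matrix ring \cite[Chap.~30]{V}. So there is $g_0\in\widehat\bH^\times$ such that $\iota_g\in\Emb(B)$ if and only if $g=ag_0z$ with $a\in\widehat L^\times$ and $z\in\widehat\OO^\times$.

Sending $\iota_g$ to the class of $a$ injects $\Emb(B)/\OO^\times$ into $L^\times\backslash\widehat L^\times/\widehat B^\times=\Pic B$. The image consists of the $a$ with $ag_0\in\bH^\times\widehat\OO^\times$. Since $\bH$ is split above $2$, strong approximation \cite[Chap.~28]{V} shows that $\nrd$ identifies $\bH^\times\backslash\widehat\bH^\times/\widehat\OO^\times$ with $\Cl^+(R)$. The image is therefore the fiber over $\nrd(g_0)^{-1}$.

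(b) By class field theory the cokernel is a quotient of $\mathrm{Gal}(L/F)$ in which the decomposition groups above $2$ become trivial.

(c) Take $\iota_0$ to be the inclusion and $g_0=1$. Let $y\in\OO^\times$ induce conjugation on $L$. If $g=az$, then $\bar\iota_g=\iota_{yg}$ and $yg=\bar a\,(yz)$. For $a$ in the kernel we have $a\bar a\in F^\times\widehat R^\times$, so $\bar a=a^{-1}$ in $\Pic B$.
\end{proof}

We have $\nrd(\OO^\times)=R_+^\times$, the group of totally positive units \cite[Cor.~31.1.11]{V}. Also $[R^\times:R^{\times2}]=2^{m+r}$ and $h^+(R)/h(R)=2^m/[R^\times:R_+^\times]$. Hence
\begin{equation}\label{index}
[\OO^\times/R^\times:\Gamma_{1,n}]=[R_+^\times:R^{\times2}]=2^r\,h^+(R)/h(R).
\end{equation}

\begin{proposition}\label{embmass}
If $B\subset L$ has conductor $\ff$, then $\mass(\Gamma_{1,n}\backslash\Emb(B))=2\,c(L)\,\psi_L(\ff)$.
\end{proposition}

\begin{proof}
The stabilizer of an embedding in $\OO^\times/R^\times$ is $B^\times/R^\times$. If a prime above $2$ splits in $L$, this group is infinite and both sides are $0$. Suppose that none splits. By Lemma~\ref{fiber}, \eqref{index}, and \eqref{orders}, the mass is
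\[
\frac{2^rh^+(R)}{h(R)}\cdot\frac{h(B)}{h^+(R)\,[B^\times:R^\times]}
=2^r\psi_L(\ff)\,\frac{h(R_L)}{h(R)\,[R_L^\times:R^\times]}.
\]
Let $I_F\subseteq I_L$ be the groups of fractional ideals supported above $2$, and let $P_F\subseteq P_L$ be their subgroups of principal ideals. Then
\[
h(R_L)=\frac{h(L)}{[I_L:P_L]},\qquad h(R)=\frac{h(F)}{[I_F:P_F]},\qquad
[R_L^\times:R^\times]=[\Z_L^\times:\Z_F^\times]\,[P_L:P_F].
\]
So the mass equals $2^r\psi_L(\ff)h^-(L)/([I_L:I_F]\,[\Z_L^\times:\Z_F^\times])$. Here $[\Z_L^\times:\Z_F^\times]=Q(L)\#\mu(L)/2$. Each ramified prime above $2$ contributes a factor $2$ to $[I_L:I_F]$ and each inert one a factor $1$, so $2^r/[I_L:I_F]=\prod_{\fp\mid2}(1-\eta_L(\fp))$.
\end{proof}

\subsection{Torsion elements}

Fix $W$, and let $L$ run over the totally imaginary quadratic extensions of $F$ in a fixed algebraic closure. Call $(L,\lambda)$ \textsf{admissible} if $1\neq\lambda\in\mu(L)$ and $\theta(\lambda)\in W$. Put $n_W=n$ if $u\in W$, and $n_W=n/2$ otherwise. Put $\ff_\lambda=\prod_{\fl\mid p}\fl^{\,e(p^a)}$ if $L=K$ and $\lambda$ has odd prime power order $p^a$, and $\ff_\lambda=R$ in all other cases.

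\begin{lemma}\label{torsion}
The admissible pairs are the following:
\begin{enumerate}[\upshape (i)]
\item $(K,\lambda)$ with $\lambda^{n_W}=1$ and $\lambda\neq1$;
\item $(F(\sqrt{-3}),\zeta_3^{\pm1})$, if $3\nmid n$;
\item $(F(\sqrt{-w}),-1)$ with $1\neq w\in W$.
\end{enumerate}
Consider the triples $(L,\lambda,\iota)$ with $(L,\lambda)$ admissible and $\iota\in\Emb(B)$ for an order $B\subset L$ whose conductor divides $\ff_\lambda$. The map $(L,\lambda,\iota)\mapsto[\iota(x_\lambda)]$ is two-to-one onto the set of nontrivial torsion elements of $\Gamma_W$.
\end{lemma}

\begin{proof}
Suppose $L$ contains a root of unity of order $k>2$. Then $\Q(\zeta_k)^+\subseteq F$, and comparing conductors gives $k\mid n$ or $k\in\{3,6\}$. So either $L=K$, or $3\nmid n$ and $L=F(\sqrt{-3})$ with $\#\mu(L)=6$. For $L=K$ we have $\theta(\zeta_n^a)=u^a$, which gives (i). In the second case $\theta(\lambda)=1$ for $\lambda$ of order $3$, and $\theta(\lambda)=3$ for $\lambda$ of even order. As $3$ is then unramified in $F$, its class is not in $W$, which gives (ii). For every other $L=F(\sqrt{-w})$ we have $\mu(L)=\{\pm1\}$ and $\theta(-1)=w$, which gives (iii).

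Each nontrivial torsion element of $\bH^\times/F^\times$ equals $[\iota(x_\lambda)]$ for exactly two choices, $(L,\lambda,\iota)$ and $(L,\bar\lambda,\bar\iota)$. It lies in $\Gamma_W$ when $\theta(\lambda)\in W$ and it normalizes $\OO$. Assume $\theta(\lambda)\in W$, and let $B=\iota^{-1}(\OO)$. At a prime $v$ of $R$ we can scale $x_\lambda$ by an element of $F_v^\times$ to get an element $x$ of unit norm. It is integral because $x^2=\lambda x\bar x$. Now $\iota(x)$ normalizes $\OO_v$ if and only if $R_v[x]\subseteq B_v$, and $R_v[x]$ has discriminant
\[
(x-\bar x)^2=-(1-\lambda)(1-\bar\lambda)\,x\bar x.
\]
This is a unit unless $\lambda$ has odd prime power order. In case (ii) it has valuation at most $1$, so $R_v[x]$ is again maximal. If $L=K$ and $\lambda$ has order $p^a$, then $K/F$ is unramified at $v$, and $1-\lambda$ has valuation $e(p^a)$ at each prime above $p$. In every case the conductor of $R_v[x]$ is $\ff_\lambda R_v$, and the lemma follows.
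\end{proof}

\subsection{The torsion invariant}

The following formula covers every group between $\PSUT(R_K)$ and $\SOT(R)$.

\begin{theorem}\label{formula}
For every $W$,
\[
\#W\cdot E(\Gamma_W)=(n_W-1+A_n)\,c(K)+2\epsilon_n\,c\bigl(F(\sqrt{-3})\bigr)+\sum_{1\neq w\in W}c\bigl(F(\sqrt{-w})\bigr).
\]
\end{theorem}

\begin{proof}
The centralizer of a nontrivial rotation has an abelian subgroup of index at most $2$, so Proposition~\ref{brown} applies. It shows that the left side is the mass, under $\Gamma_{1,n}$, of the set of nontrivial torsion elements of $\Gamma_W$. By Lemma~\ref{torsion} and Proposition~\ref{embmass}, this mass is
\[
\sum_{(L,\lambda)\text{ admissible}}c(L)\sum_{\ff\mid\ff_\lambda}\psi_L(\ff).
\]
The inner sum is $1$ unless $L=K$ and $\lambda$ has order $p^a\mid d$. In that case it is the product over $\fl\mid p$ in the definition of $A_n$, and there are $\varphi(p^a)$ such $\lambda$.
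\end{proof}

\begin{proof}[Proof of Main Theorem~\textup{\ref{main}(a)}]
Lemma~\ref{identify} and Theorem~\ref{formula} give $E(\Gamma_{\kappa,n})=E_{\kappa,n}$, and Theorem~\ref{known}(a) gives $\chi(\Gamma_{\kappa,n})=(-1)^rM_{\kappa,n}$. For $r=1$, apply \eqref{corank}. For $r\geq2$, Theorem~\ref{known}(b) shows that $H^1(\Gamma_{\kappa,n},\Q)=0$, so the corank is $0$. It also shows that
\[
1+(-1)^r\dim H^r(\Gamma_{\kappa,n},\Q)=\chi(\Gamma_{\kappa,n}\backslash X)=(-1)^rM_{\kappa,n}+E_{\kappa,n}.\qedhere
\]
\end{proof}

Three of the weights $c(L)$ can be read off from cyclotomic class numbers. They suffice for $\Gamma_{1,n}$ always, and for $\Gamma_{0,n}$ when $-1\in\langle2\rangle$. Recall that $Q(K)$ is $1$ if $d=1$ and $2$ otherwise \cite[Cor.~4.13]{W}.

\begin{proposition}\label{values}
\begin{enumerate}[\upshape (a)]
\item We have $c(K)=2^{r-1}h_n^-/n$ if $-1\in\langle2\rangle$, and $c(K)=0$ otherwise.
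\item We have $c(F(\sqrt{-u}))=h_{2n}^-/(2h_n^-)$.
\item Let $3\nmid n$. Then $c(F(\sqrt{-3}))=2^rQ(K)\,h_{3n}^-/(6h_n^-)$ if $q\equiv2\pmod3$, and it is $0$ otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
In $K/F$ the primes above $2$ ramify if $d=1$. If $d>1$, they are inert when $-1\in\langle2\rangle$ and split otherwise. This gives (a).

For an imaginary abelian field, $h^-/(Q\,\#\mu)$ is the product of $-B_{1,\chi}/2$ over its odd characters \cite[Thm.~4.17]{W}. The odd characters of $K_{2n}=K(\sqrt{-u})$ are those of $K$ together with those of $F(\sqrt{-u})$. When $3\nmid n$, the same holds for $K_{3n}$ and $F(\sqrt{-3})$. This gives (b) and (c) up to the Euler factors at $2$. The primes above $2$ ramify in $F(\sqrt{-u})$, because they ramify in $K_{2n}/K$. In $F(\sqrt{-3})$ they are inert if $q\equiv2\pmod3$ and split otherwise.
\end{proof}

\section{The main theorem: growth}\label{sec:growth}

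From now on $r=1$ and $X=\Delta$ is a tree. In this section $W$ is $1$ or $W_n$, so $\#W\leq4$.

\subsection{Class number bounds}

Since $(\Z/d\Z)^\times$ is generated by two elements, $d$ has at most two prime factors. Put $\delta=n\prod_{p\mid n}p^{-1/(p-1)}$, so that $n/5.2<\delta\leq n/2$. By \cite[Prop.~2.7, Lemma~4.19]{W} and the functional equation,
\begin{equation}\label{size}
\frac{\delta^m}{2}\leq\Disc(F)\leq\delta^m,\qquad M_n=2(q-1)\,\zeta_F(2)\,\frac{\Disc(F)^{3/2}}{(4\pi^2)^m}.
\end{equation}
As $n\to\infty$, both $n$ and $C^m$ are $\Disc(F)^{o(1)}$ for any fixed $C>0$. Since $q\leq2^m$ and $1<\zeta_F(2)<2^m$, we get $M_n=\Disc(F)^{3/2+o(1)}$ and $\log M_n\sim\frac34\varphi(n)\log n$.

\begin{lemma}\label{bound}
Summing over admissible pairs, we have
\[
\Sigma:=\sum_{(L,\lambda)}h^-(L)\sum_{\ff\mid\ff_\lambda}\psi_L(\ff)\leq M_n^{1/3+o(1)}.
\]
\end{lemma}

\begin{proof}
There are at most $n+4$ pairs. Each inner sum is at most $2^m\Nm\ff_\lambda\leq4^m$, since $\Nm\ff_\lambda$ is $1$ or $p^{m/\varphi(p^a)}$. It remains to show that $h^-(L)\leq\Disc(F)^{1/2+o(1)}$.

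The relative discriminant $\mathfrak d$ of $L/F$ divides $8$ or $3$, so $A:=\Disc(F)\Nm\mathfrak d\leq8^m\Disc(F)$. The completed Hecke $L$-function
\[
\Lambda(z)=A^{z/2}\Bigl(\pi^{-(z+1)/2}\,\Gamma\bigl(\tfrac{z+1}2\bigr)\Bigr)^m\mathscr L(z,\eta_L)
\]
is entire and bounded in vertical strips, and $\Lambda(z)=\Lambda(1-z)$. Fix $0<\varepsilon<1$. The analytic class number formula and the maximum principle on $-\varepsilon\leq\operatorname{Re}z\leq1+\varepsilon$ give
\[
\frac{2^mh^-(L)}{Q(L)\#\mu(L)}=\mathscr L(0,\eta_L)=\Lambda(0)\leq A^{(1+\varepsilon)/2}\zeta(1+\varepsilon)^m.
\]
Since $Q(L)\#\mu(L)\leq2n$ and $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\subsection{The number of generators}

\begin{lemma}\label{generators}
We have $\gen\Gamma_W\leq\corank\Gamma_W+O(m\Sigma)$.
\end{lemma}

\begin{proof}
Write $\Gamma_W$ as the fundamental group of a finite graph of finite groups. By contracting edges, we may assume that an edge whose group equals that of an endpoint is a loop. In the Bass-Serre tree, suppose the stabilizer of a vertex $v$ fixes a neighbor of $v$. Then that neighbor is in the orbit of $v$, and so has the same stabilizer. By induction every vertex fixed by this stabilizer is in the orbit of $v$. Hence distinct vertices of the graph carry nonconjugate groups. The graph has first Betti number $\corank\Gamma_W$, and finite rotation groups are generated by two elements. It therefore suffices to show that there are $O(m\Sigma)$ conjugacy classes of finite subgroups.

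By Lemma~\ref{fiber} and \eqref{index}, $\Gamma_{1,n}$ has at most $4h(B)/h(R)$ orbits on $\Emb(B)$. Here $h(B)\leq\psi_L(\ff)h(L)$. Also $h(R)\geq h(F)/m$, because $\fp^e=(2)$ for some $e\leq m$. By Lemma~\ref{torsion} there are at most $4m\Sigma$ classes of nontrivial torsion elements, which bounds the number of classes of nontrivial finite cyclic subgroups.

A dihedral subgroup is generated by a torsion element $\gamma$ and an involution reversing the axis $L$ of $\gamma$. Let $T\leq\Gamma_W$ be the group of rotations about this axis. Two such involutions differ by an element of $T$, and they are $T$-conjugate if that element is a square. The map $[x]\mapsto x/\bar x$ embeds $T$ in $R_L\cap L^1$, which is generated by two elements. So each class of $\gamma$ accounts for at most four classes of dihedral groups.

Every remaining finite subgroup is $A_4$, $S_4$, or $A_5$, and contains a copy of $D_2$. A given $D_2$ lies in a bounded number of such subgroups of $\SOT(\BR)$.
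\end{proof}

\begin{proof}[Proof of Main Theorem~\textup{\ref{main}(b)}]
Since $c(L)\leq h^-(L)$, the proof of Theorem~\ref{formula} gives $E_{\kappa,n}\leq\Sigma$. The upper bounds now follow from Lemmas~\ref{bound} and~\ref{generators}, and the inequality $\gen\geq\corank$ is clear.

We have $\log h_k^-\sim\frac14\varphi(k)\log k$ as $k\to\infty$ \cite[Thm.~4.20]{W}. Each nonzero value in Proposition~\ref{values} is therefore $M_n^{1/3+o(1)}$. Part (b) of that proposition gives the lower bound for $E_{0,n}$. Parts (a) and (c) give it for $E_{1,n}$ unless $E_{1,n}=0$.

If $d$ has two prime factors, then $(\Z/d\Z)^\times$ is not cyclic, so $-1\notin\langle2\rangle$. Also $q=2^{\varphi(d)/2}\equiv1\pmod3$, and hence $E_{1,n}=0$. Otherwise $(\Z/d\Z)^\times$ is cyclic. Then either $-1\in\langle2\rangle$ and $c(K)>0$, or $2$ has odd order modulo $d$. In the latter case $3\nmid n$ and $q\equiv2\pmod3$, so again $E_{1,n}>0$.
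\end{proof}

\section{The main theorem: vanishing of the corank}\label{sec:vanish}

Let $\Gamma=\Gamma_{0,n}$, and let $V$ be the total mass of the vertices of $\Gamma\backslash\Delta$. We discard from the quotient the half-edges coming from inverted edges. Then $\corank\Gamma=0$ exactly when $\Gamma\backslash\Delta$ is a tree.

\subsection{A spectral bound}

For a set $C$ of vertices of $\Gamma\backslash\Delta$, let $\partial C$ be the set of edges leading from $C$ to its complement.

\begin{lemma}\label{cheeger}
If $\mass(C)\leq V/2$, then $\mass(\partial C)\geq\frac12(\sqrt q-1)^2\mass(C)$.
\end{lemma}

\begin{proof}
Give functions on the vertices the inner product weighted by mass, and let $\square$ be $q+1$ minus the adjacency operator. Then $\square$ is self-adjoint and $\langle\square1_C,1_C\rangle=\mass(\partial C)$. By Theorem~\ref{known}(c), $\square\geq(\sqrt q-1)^2$ on the orthogonal complement of the constants. The projection of $1_C$ to this complement has squared norm $\mass(C)(1-\mass(C)/V)$.
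\end{proof}

\begin{proposition}\label{large}
If $m\geq10$, then $\corank\Gamma_{0,n}>0$.
\end{proposition}

\begin{proof}
Suppose that $\Gamma\backslash\Delta$ is a tree. Choose a vertex $v$ such that every component of its complement has mass at most $V/2$. The edges at $v$ have total mass at most $(q+1)\mass(v)\leq q+1$. Summing Lemma~\ref{cheeger} over the components gives
\[
V\leq1+\frac{2(q+1)}{(\sqrt q-1)^2}\leq1+\frac6{(\sqrt2-1)^2}<36.
\]
On the other hand $\delta>17$. For $n\geq92$ this follows from $\delta>n/5.2$, and it is checked directly for the remaining values $n=44,52,56,64,72,76,80,84,88$. Theorem~\ref{known}(a) and \eqref{size} now give the contradiction
\[
V=\frac{4\,\zeta_F(2)}{\#W_n}\,\frac{\Disc(F)^{3/2}}{(4\pi^2)^m}>2^{-3/2}\Bigl(\frac{17^{3/2}}{4\pi^2}\Bigr)^m>\frac{1.7^{10}}3>36.\qedhere
\]
\end{proof}

The values with $m<10$ are $n\leq40$, $n=48$, and $n=60$.

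\subsection{The case $n=60$}

Let $S_4=\SOT(\Z)\leq\PG_n$ be the octahedral group, generated by $[1+i]$ and $[1+j]$. It is a maximal finite subgroup of $\SOT(\BR)$, and it is the normalizer there of $D_2=\langle[i],[j]\rangle$.

\begin{proposition}\label{sixty}
We have $\corank\Gamma_{0,60}>0$.
\end{proposition}

\begin{proof}
Here $q=16$, and $\varpi=1+\sqrt3$ is a uniformizer at $\fp$. The elements $(1+i)/\varpi$ and $(1+j)/\varpi$ have unit norm, so $S_4$ inverts no edge of $\Delta$. It therefore fixes a vertex $v$, and $\Gamma_v=S_4$. Both elements lie in the local maximal order of $v$, so $i\equiv j\equiv-1$ modulo $\varpi$ in that order. Hence $D_2$ fixes all $17$ neighbors of $v$.

The resulting map $S_4/D_2\to\PGLT(\mathbf F_{16})$ is injective, because $(-1+i+j+k)/2$ has trace $-1$ and so is not scalar modulo $\varpi$. Each of the three involutions of $S_4/D_2$ fixes one neighbor, and its subgroup of order $3$ fixes at most two. So at least $12$ neighbors have stabilizer exactly $D_2$ in $S_4$. They give two distinct edges of mass $1/4$ leaving the image of $v$.

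Let $v'$ be such a neighbor. We claim that $\Gamma_{v'}=D_2$. The subgroup $D_2$ is its own normalizer in $\Gamma_{v'}$, so $\Gamma_{v'}$ is dihedral of order $4a$ with $a$ odd. If $a>1$, its main axis is one of the three axes of $D_2$, say $F(i)$. Then the local order of $v'$ contains a root of unity $\xi\in F(i)$ of odd order greater than $1$. As $\xi-\bar\xi$ is a unit at $\fp$, the element $\xi$ generates the maximal order of $F(i)\otimes_FF_\fp$, which contains the unit $(1+i)/\varpi$. Thus $[1+i]$ fixes $v'$, contrary to the choice of $v'$. This proves the claim.

Both edges therefore end at vertices of mass $1/4$. If the quotient were a tree, they would lead into two different components of the complement of the image of $v$. One of these components $C$ has $1/4\leq\mass(C)\leq V/2$, and $\mass(\partial C)=1/4$. Lemma~\ref{cheeger} would then give $1/4\geq9/8$.
\end{proof}

\subsection{The cases $n\leq48$}

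For these $n$ we evaluate Main Theorem~\ref{main}(a) using Proposition~\ref{values}. All have $h_n^-=1$, and the other class numbers are in the tables of \cite{W}. The masses come from $\zeta_F(-1)=\prod_\chi(-B_{2,\chi}/2)$, taken over the characters of $F$. The results are in Figure~\ref{table}; a dash marks a class number that is not needed.

\begin{figure}[ht]
\begin{center}
\begin{tabular}{r|r|c|r|r|r|c|r|r}
$n$&$q$&$M_n$&$A_n$&$h_{2n}^-$&$h_{3n}^-$&$E_{1,n}$&$\corank\Gamma_{1,n}$&$\corank\Gamma_{0,n}$\\\hline
8&2&$1/24$&0&1&1&$25/24$&0&0\\
12&2&$1/12$&8&1&--&$13/12$&0&0\\
16&2&$5/48$&0&1&1&$53/48$&0&0\\
20&4&$1/4$&16&1&--&$5/4$&0&0\\
24&2&$1/8$&16&1&--&$9/8$&0&0\\
28&8&$13/3$&48&--&1&$4/3$&4&0\\
32&2&$1455/32$&0&17&9&$207/32$&40&16\\
36&8&$217/36$&128&3&--&$145/36$&3&1\\
40&4&$287/8$&96&5&--&$23/8$&34&16\\
44&32&$3397135/132$&120&55&11&$2359/132$&25719&12846\\
48&2&$365/16$&160&9&--&$61/16$&20&8
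\end{tabular}
\end{center}
\caption{The coranks for $n\leq48$.}\label{table}
\end{figure}

For $n\neq28$ we have $W_n=\{1,u\}$, and the last column follows from $2E_{0,n}=E_{1,n}+(1+h_{2n}^-)/2$. For $n=28$ we quote the presentation
\[
\Gamma_{0,28}\cong D_{28}*_{C_{28}}D_{28}*_{D_4}S_4*C_2^{*2}
\]
from \cite[Sect.~1]{I3}; this group is generated by torsion. Our values for $\Gamma_{1,28}$ and for $n=32,48$ agree with the machine computations reported in \cite{I2,I3}.

\begin{proof}[Proof of Main Theorem~\textup{\ref{main}(c)}]
Figure~\ref{table} covers $n\leq48$. For larger $n$, Propositions~\ref{large} and~\ref{sixty} show that $\Gamma_{0,n}$ maps onto $\Z$. So does its subgroup $\Gamma_{1,n}$, which has finite index. The statement about torsion follows from the remark after \eqref{corank}.
\end{proof}

\section{The main theorem for $n=2^s$ and $n=3\cdot2^s$: free products}\label{sec:free}

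Let $n=2^s$ or $n=3\cdot2^s$ with $n\geq16$, and put $\Gamma=\Gamma_{0,n}$. Here $q=2$ and $W_n=\{1,u\}$, and $\Gamma=\OO^\times/R^\times$ by \cite[Sect.~3.4]{I2}. Let $D_n$ be the dihedral group generated by $[1+\zeta_n]$ and $[j]$. The classes of $T_n^{-1}$ and $H$ are $[1+\zeta_n]$ and $[i+k]$, and the classes of $T_n^{n/4}$ and $H$ generate $S_4$. Thus $\PG_n$ is generated by $S_4$ and $D_n$.

\subsection{Axes}

In this section an \textsf{axis} means the axis of a nontrivial torsion element of $\Gamma$. For an axis $a$, let $\Gamma(a)$ be the group of rotations about $a$ in $\Gamma$. Call $a$ \textsf{reversible} if some element of $\Gamma$ preserves the field $a$ and induces conjugation on it.

\begin{lemma}\label{axes}
Each $\Gamma(a)$ is cyclic of order $n$, $3$, or $2$. For each $k\in\{n,3,2\}$, the axes with $\#\Gamma(a)=k$ form one orbit of reversible axes and $(t_k-1)/2$ orbits of irreversible ones.
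\end{lemma}

\begin{proof}
If $3\mid n$, then $s\geq3$ and $\langle3\rangle$ is a complement to $\{\pm1\}$ in $(\Z/2^s\Z)^\times$. So $F$ has one prime $\fl$ above $3$; it has norm $3^{n/12}$ and splits in $K$. By Lemma~\ref{torsion}, the orders $a\cap\OO$ that occur are therefore
\[
B_n=R_K,\qquad B_3=R[\zeta_3],\qquad B_2=R[\sqrt{-u}].
\]
All are maximal, except that $B_3$ has conductor $\fl$ when $3\mid n$. The prime above $2$ splits in none of these fields, so $B_k^\times/R^\times$ is finite. By Lemma~\ref{torsion} it is cyclic of order $k$.

Since $[\Gamma:\Gamma_{1,n}]=2$, Proposition~\ref{embmass} shows that $\Gamma$ has $k\,c(L)\psi_L(\ff)$ orbits on $\Emb(B_k)$, where $L$ and $\ff$ are the field and conductor of $B_k$. By Proposition~\ref{values} this number is $t_k$.

We claim that $t_k$ is odd. In both families $K_n$ is a Galois $2$-extension of $\Q(i)$ or $\Q(\sqrt{-3})$ ramified at a single prime, so $h(K_n)$ is odd \cite[Thm.~10.4]{W}. This applies to every class number in the definition of $t_k$. Also $3^{2^{s-2}}-1$ is exactly divisible by $2^s$ for $s\geq3$. The claim follows.

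The three axes
\[
a_n=F(i),\qquad a_3=F(i+j+k),\qquad a_2=F\bigl((1+\zeta_n)j\bigr)
\]
meet $\OO$ in copies of $B_n$, $B_3$, $B_2$, and they are reversed by $[j]$, $[i-j]$, $[i]$ respectively. By Lemma~\ref{fiber}(c), the orbits on $\Emb(B_k)$ form a group of odd order $t_k$ on which $\iota\mapsto\bar\iota$ acts by inversion. Inversion has exactly one fixed point. An axis is a pair $\{\iota,\bar\iota\}$, so the lemma follows.
\end{proof}

Let $\mathcal A$ be the union of the $\PG_n$-orbits of $a_n$, $a_3$, and $a_2$.

\begin{lemma}\label{clifford}
\begin{enumerate}[\upshape (a)]
\item The axes of all nontrivial elements of $S_4$ and $D_n$ lie in $\mathcal A$.
\item If $g\in\Gamma$ and $g\mathcal A$ meets $\mathcal A$, then $g\in\PG_n$.
\item Every noncyclic finite subgroup of $\Gamma$ is conjugate to a subgroup of $S_4$ or $D_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The involutions $[(1+\zeta_n)^bj]$ of $D_n$ form two classes, according to the parity of $b$. One class has axes conjugate to $a_2$. The other contains $[j]$, which is conjugate to $[i]$ in $S_4$. The axes of $S_4$ are conjugate in $S_4$ to $a_n$, to $a_3$, or to the axis of $[(1+i)j]\in D_n$.

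(b) The stabilizer of $a_k$ in $\Gamma$ has order $2k$. For $k=n,3,2$ it is therefore $D_n$, a subgroup of $S_4$, and a subgroup of $D_n$ respectively. These all lie in $\PG_n$, and the three axes $a_k$ lie in different $\Gamma$-orbits. This gives (b).

(c) A dihedral subgroup, including one of order $4$, preserves and reverses an axis. By Lemma~\ref{axes} it is conjugate into one of the three stabilizers just described. The group $A_5$ does not occur, since $\Gamma$ has no element of order $5$.

Suppose the subgroup is tetrahedral or octahedral. Its normal four-group consists of commutators, so it lies in $\ker\nu$. Its three axes are then reversible and isomorphic to $K$, and contain involutions, so we may assume that one of them is $a_n$. The four-group is now generated by $[i]$ and some $[(1+\zeta_n)^bj]$, with $b$ even because $\nu([1+\zeta_n])=u$. After conjugating in $D_n$ it becomes $\langle[i],[j]\rangle$, whose normalizer is $S_4$.
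\end{proof}

\subsection{Collapsing the fixed subtrees}

\begin{proof}[Proof of Main Theorem~\textup{\ref{main}(d)}]
Let $\Delta'$ be the barycentric subdivision of $\Delta$. For an axis $a$, let $Y_a\subseteq\Delta'$ be the union of the fixed subtrees of the nontrivial elements of $\Gamma(a)$. These all contain a fixed point of the finite group $\Gamma(a)$, so $Y_a$ is a subtree.

We claim that $Y=\bigcup_{a\in\mathcal A}Y_a$ is connected. Let $Y_0$ be the union of the $Y_a$ over the axes of $S_4$ and $D_n$. It is connected, since each of these two groups has a fixed point and they share the axis $a_n$. Moreover $gY_0$ meets $Y_0$ for $g\in S_4\cup D_n$. These elements generate $\PG_n$, and $Y=\PG_n\cdot Y_0$ by Lemma~\ref{clifford}(a). This proves the claim.

Suppose $Y_a$ meets $Y_b$ with $a\neq b$. A common point has a noncyclic finite stabilizer, of which $a$ and $b$ are axes. By Lemma~\ref{clifford}(a) and (c), $a$ and $b$ lie in a single translate of $\mathcal A$, and in particular both are reversible. Together with Lemma~\ref{clifford}(b), this shows that the subtrees
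\[
gY\quad(g\in\Gamma/\PG_n)\qquad\text{and}\qquad Y_a\quad(a\text{ irreversible})
\]
are pairwise disjoint. Their stabilizers are $g\PG_ng^{-1}$ and $\Gamma(a)$. By Lemma~\ref{axes} they contain every point of $\Delta'$ with nontrivial stabilizer.

Collapse each of these subtrees to a point. We obtain a tree on which $\Gamma$ acts without inversions, with finite quotient and trivial edge stabilizers. By Bass-Serre theory \cite[Sect.~I.5.4]{S2}, $\Gamma$ is the free product of a free group and one vertex stabilizer from each orbit. We may take $\PG_n$ itself as one of these. By Lemma~\ref{axes} the other nontrivial ones are $(t_k-1)/2$ copies of $C_k$ for $k=n,3,2$. All these stabilizers are generated by torsion, so the free group has rank $\corank\Gamma=g_0$.

Now let $\Gamma_{1,n}=\ker\nu$ act on the same tree. The character $\nu$ is nontrivial on $\PG_n$ and on the factors $C_n$ and $C_2$, so their vertex orbits remain single orbits. It is trivial on the factors $C_3$, so each of their orbits splits in two. The nontrivial vertex groups are thus $\PG_n\cap\Gamma_{1,n}$, together with $(t_n-1)/2$ copies of $C_{n/2}$ and $t_3-1$ copies of $C_3$.

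Finally, $S_4=A_4\cdot(S_4\cap D_n)$ and $A_4\leq\ker\nu$. The normal closure in $\PG_n$ of $A_4$ and $D_n\cap\ker\nu$ therefore has index $2$, and equals $\PG_n\cap\Gamma_{1,n}$. So this vertex group is also generated by torsion, and the free factor of $\Gamma_{1,n}$ has rank $\corank\Gamma_{1,n}=g_1$.
\end{proof}

\begin{thebibliography}{IJKLZ3}

\bibitem[Bl]{Bl} D.~Blasius, \emph{Hilbert modular forms and the Ramanujan conjecture}, in Noncommutative Geometry and Number Theory, Aspects Math. E37, Vieweg, 2006, 35--56.

\bibitem[Br1]{B1} K.~S. Brown, \emph{Complete Euler characteristics and fixed-point theory}, J. Pure Appl. Algebra \textbf{24} (1982), 103--121.

\bibitem[Br2]{B2} K.~S. Brown, \emph{Cohomology of Groups}, Grad. Texts in Math. 87, Springer, 1982.

\bibitem[CKK]{CKK} G.~Cornelissen, F.~Kato, and J.~Kool, \emph{A combinatorial Li-Yau inequality and rational points on curves}, Math. Ann. \textbf{361} (2015), 211--258.

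\bibitem[IJKLZ1]{I1} C.~Ingalls, B.~W. Jordan, A.~Keeton, A.~Logan, and Y.~Zaytman, \emph{The Clifford-cyclotomic group and Euler-Poincar\'e characteristics}, Canad. Math. Bull. \textbf{64} (2021), 651--666.

\bibitem[IJKLZ2]{I2} C.~Ingalls, B.~W. Jordan, A.~Keeton, A.~Logan, and Y.~Zaytman, \emph{Sarnak's conjecture in quantum computing, cyclotomic unitary group coranks, and Shimura curves}, arXiv:1911.02137.

\bibitem[IJKLZ3]{I3} C.~Ingalls, B.~W. Jordan, A.~Keeton, A.~Logan, and Y.~Zaytman, \emph{Quotient graphs and amalgam presentations for unitary groups over cyclotomic rings}, arXiv:2001.01695.

\bibitem[JL]{JL} B.~W. Jordan and R.~Livn\'e, \emph{The Ramanujan property for regular cubical complexes}, Duke Math. J. \textbf{105} (2000), 85--103.

\bibitem[RS]{RS} C.~Radin and L.~Sadun, \emph{On $2$-generator subgroups of $\mathrm{SO}(3)$}, Trans. Amer. Math. Soc. \textbf{351} (1999), 4469--4480.

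\bibitem[Sa]{Sa} P.~Sarnak, \emph{Letter to Scott Aaronson and Andy Pollington on the Solovay-Kitaev theorem and golden gates}, 2015.

\bibitem[Se1]{S1} J.-P. Serre, \emph{Cohomologie des groupes discrets}, in Prospects in Mathematics, Ann. of Math. Stud. 70, Princeton Univ. Press, 1971, 77--169.

\bibitem[Se2]{S2} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[Se3]{S3} J.-P. Serre, \emph{Le groupe quaquaversal, vu comme groupe $S$-arithm\'etique}, Oberwolfach Rep. \textbf{6} (2009).

\bibitem[V]{V} J.~Voight, \emph{Quaternion Algebras}, Grad. Texts in Math. 288, Springer, 2021.

\bibitem[W]{W} L.~C. Washington, \emph{Introduction to Cyclotomic Fields}, 2nd ed., Grad. Texts in Math. 83, Springer, 1997.

\bibitem[XY]{XY} J.~Xue and C.-F. Yu, \emph{Trace formulas for the norm one group of totally definite quaternion algebras}, arXiv:1909.11858.

\bibitem[Z]{Z} P.~Zograf, \emph{A spectral proof of Rademacher's conjecture for congruence subgroups of the modular group}, J. Reine Angew. Math. \textbf{414} (1991), 113--116.

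\end{thebibliography}

\end{document}
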